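\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title[Large gaps between the zeros of $Z^{(k)}(t)$]{A note on large gaps between the zeros of the derivatives of Hardy's function $Z(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that, for every $k\geq1$, consecutive real zeros of $Z^{(k)}(t)$ are infinitely often more than $1+\sqrt{2/(k+1)}$ times $2\pi/\log t$ apart. For $k=1$ we obtain the factor $2.19$, improving on the value $1.9$ of Bui and Hall [Mathematika 69 (2023), 780--794]. The earlier bounds for general $k$ had the form $1+O(1/k)$. We apply Wirtinger's Inequality on the Fourier side, where the terms that cannot be evaluated have a favourable sign. This admits a much longer amplifier, and no twisted moment of the zeta-function is needed.
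\end{abstract}

\maketitle

\section{Introduction}

Let
\[
Z(t):=e^{i\theta(t)}\zeta(\tfrac12+it),\qquad \theta(t):=\operatorname{Im}\log\Gamma\Big(\frac14+\frac{it}{2}\Big)-\frac t2\log\pi,
\]
be Hardy's function, which is real for real $t$. We list the non-negative zeros of its $k$-th derivative, with multiplicity, as $t_1^{(k)}\leq t_2^{(k)}\leq\ldots$, and measure the large gaps between them by
\[
\Lambda^{(k)}:=\limsup_{n\rightarrow\infty}\frac{t_{n+1}^{(k)}-t_n^{(k)}}{2\pi/\log t_n^{(k)}}.
\]
On the Riemann Hypothesis (RH) the quotient has mean value $1$.

Conrey and Ghosh \cite{CG} deduced from RH that $\Lambda^{(1)}>1.4$, and Hall \cite{H} proved that $\Lambda^{(1)}>1.5462$ without any hypothesis. The best bound that we know of is $\Lambda^{(1)}>1.9$. It is due to Bui and Hall \cite[Theorem 1]{BH}, and rests on the twisted fourth moment of the zeta-function. Our first result, which like everything in this note is unconditional, is the following.

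\begin{theorem}\label{thm1}
We have
\[
\Lambda^{(1)}>2.19\qquad\text{and}\qquad\Lambda^{(2)}>1.9.
\]
\end{theorem}

For general $k$ the second moment gives
\[
\Lambda^{(k)}\geq\sqrt{\frac{2k+3}{2k+1}}=1+\frac1{2k}+O(k^{-2});
\]
see \cite{BH}. The computations in \cite{BH} indicate that the fourth moment doubles the excess over $1$. With an amplifier, Bui and Hall \cite[Theorem 2]{BH} multiply this excess by a factor between $3.3$ and $3.6$ for $2\leq k\leq10$, and they raise the question of the limit of this factor as $k\rightarrow\infty$. We show that the true excess has a larger order of magnitude.

\begin{theorem}\label{thm2}
For every $k\geq1$ we have
\[
\Lambda^{(k)}>1+\sqrt{\frac{2}{k+1}}.
\]
\end{theorem}

The corresponding factor is now asymptotic to $\sqrt{8k}$. Table 1 compares the bounds in the range covered by \cite[Theorems 1 and 2]{BH}.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c||c|c|c|}
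\hline
$k$ & Bui--Hall & This note & $k$ & Bui--Hall & This note\\
\hline\hline
$1$ & $1.9$ & $2.19$ & $6$ & $1.265$ & $1.534$\\
$2$ & $1.606$ & $1.9$ & $7$ & $1.231$ & $1.5$\\
$3$ & $1.451$ & $1.707$ & $8$ & $1.205$ & $1.471$\\
$4$ & $1.365$ & $1.632$ & $9$ & $1.184$ & $1.447$\\
$5$ & $1.306$ & $1.577$ & $10$ & $1.167$ & $1.426$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Lower bounds for $\Lambda^{(k)}$, $1\leq k\leq10$.}
\end{table}

Wirtinger's Inequality was brought into this subject by Hall \cite{H0}, and it was combined with an amplifier by Bredberg \cite{Br} and by Bui and Milinovich \cite{BM}. Our amplifier is a symmetric sum over reduced fractions $m/n$. Sums of this kind were used by Durkan and Pearce-Crump \cite{DPC}, in a zero-counting argument on RH, to find large gaps between the zeros of $\zeta(s)$. Coefficients of divisor type go back to Conrey, Ghosh and Gonek \cite{CGG}.

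Two further observations lead to our theorems. First, the quadratic form in Wirtinger's Inequality is negative on low frequencies. An asymptotic formula is therefore needed only for the high frequencies, and these come from a short piece of the Dirichlet series of $\zeta(s)$. On the low frequencies it is enough to discard a square, much as in the lower bounds for moments in \cite{CG0}. This allows $mn$ to be as large as $T^{0.72}$ when $k=1$, and the exponent tends to $1$ as $k\rightarrow\infty$. Second, we take $m$ and $n$ of nearly equal size. Differentiating the amplifier then costs almost nothing, and the final criterion is simple enough to be treated uniformly in $k$.

One expects that $\Lambda^{(k)}=\infty$ for all $k$, and we have not been able to prove this. Rolle's theorem gives $\Lambda^{(k)}\leq(k+1)\Lambda^{(0)}$, so a proof for any one $k$ would show that the normalised gaps between the critical zeros of $\zeta(s)$ are unbounded, which is open even on RH. The shape of Theorem \ref{thm2} may be compared with the bounds $1+c/\sqrt r$, known on RH, for the gaps between zeros of $\zeta(s)$ that are $r$ apart \cite{CTB,IKT}.

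\section{Reduction to mean values of Dirichlet polynomials}

Throughout, $T$ is large, $L=\log T$ and $x_+=\max(x,0)$. We fix an integer $k\geq1$ and real numbers $v>0$ and $r\geq1$, and put
\[
\lambda=1+\frac2v,\qquad\sigma=\frac1\lambda,\qquad\vartheta=\frac{1+\sigma}{4}<\frac12.
\]
We also fix $0<\delta<\sigma/10$ and a real smooth function $\Phi$, supported in $[1,2]$, with $\int\Phi^2=1$. Implied constants may depend on all of these.

\subsection{Wirtinger's Inequality}

The following is Theorem 257 of \cite{HLP}.

\begin{theorem}\label{Wi}
Let $f\in C^1[a,b]$ be real, with $f(a)=f(b)=0$. Then
\[
\int_a^bf(t)^2dt\leq\Big(\frac{b-a}{\pi}\Big)^2\int_a^bf'(t)^2dt.
\]
\end{theorem}

Given a real smooth function $A(t)$, let
\[
f(t):=\Phi\Big(\frac tT\Big)\Big(\frac2L\Big)^kZ^{(k)}(t)A(t),
\]
and consider the Hermitian form
\[
\mathcal W(g_1,g_2):=\frac{4}{L^2}\int_{-\infty}^{\infty}g_1'(t)\overline{g_2'(t)}dt-\sigma^2\int_{-\infty}^{\infty}g_1(t)\overline{g_2(t)}dt.
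\]
If $\Lambda^{(k)}<\lambda$, then for large $T$ the zeros of $Z^{(k)}$ cut $[T,2T]$ into intervals of length at most $2\pi\lambda/L$. The function $f$ vanishes at both ends of each of them. Applying Theorem \ref{Wi} to each interval and adding, we get $\mathcal W(f,f)\geq0$. Hence $\Lambda^{(k)}\geq\lambda$ provided that
\begin{equation}\label{required}
\mathcal W(f,f)<0\qquad\text{for all large }T.
\end{equation}

\subsection{The amplifier}

Let $\omega(n)$ be the number of distinct prime factors of $n$. We put $w(m,n)=r^{\omega(mn)}$ if
\[
mn\text{ is squarefree}\qquad\text{and}\qquad T^{\vartheta-3\delta}\leq m,n\leq T^{\vartheta-2\delta},
\]
and $w(m,n)=0$ otherwise. Our amplifier is
\[
A(t):=\sum_{m,n}\frac{w(m,n)}{\sqrt{mn}}\Big(\frac mn\Big)^{-it}.
\]
It is real because $w$ is symmetric.

To state what this choice yields, let
\[
\ell=2k+1,\qquad D=\frac{\ell+2}{\ell}v^2,\qquad F(x)=x_+^{\ell}(D-x^2).
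\]
Let $X$ and $Y$ be independent random variables on $[0,v+1]$, each with density
\begin{equation}\label{density}
\frac{x^{\alpha-1}(v+1-x)^{\beta-1}}{(v+1)^{\alpha+\beta-1}B(\alpha,\beta)},\qquad\text{where}\quad\alpha=r^2,\quad\beta=2r-1,
\end{equation}
and $B$ is the beta function.

\begin{proposition}\label{criterion}
If
\[
h_k(v,r):=\E F(X+Y-v)-\E F(Y-1)>0,
\]
then $\Lambda^{(k)}>1+2/v$.
\end{proposition}

We prove this in Section 3.1. Both theorems then come down to checking that $h_k(v,r)>0$ for suitable $v$ and $r$.

\section{Proof of Proposition \ref{criterion} and Theorem \ref{thm1}}

\subsection{The mean value results}

For rational $q>0$ and integers $j\geq0$ define
\[
\xi(q)=1-\frac{2\log q}{L},\qquad c_j(q)=\sum_{\substack{dm/n=q\\ d\leq T}}\frac{w(m,n)\xi(d)^j}{\sqrt{dmn}}.
\]
Then $|c_k(q)|\leq c_0(q)$ and $\sum_qc_0(q)\ll T$. Let $\mathcal Q$ be the finite set of $q$ with $c_0(q)\neq0$. If $q=a/b\in\mathcal Q$ is in lowest terms, then $b\leq T^{\vartheta-2\delta}$ and $\xi(q)\ll1$. We single out the set
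\[
\mathcal F=\big\{q=a/b\in\mathcal Q:\ (a,b)=1,\ a\leq T^{1-\vartheta+\delta},\ \xi(q)\geq\delta\big\}.
\]
It has two properties. If $q=a/b\in\mathcal F$ and $q'=a'/b'\in\mathcal Q$ are distinct reduced fractions, then $a'b$ and $ab'$ are distinct integers, so
\begin{equation}\label{spacing}
\Big|\log\frac{q'}{q}\Big|\geq\frac{1}{2ab'}\geq\frac12T^{\delta-1}.
\end{equation}
Next, a reduced fraction $a/b\in\mathcal Q$ with $a>T^{1-\vartheta+\delta}$ satisfies $\xi(a/b)<4\vartheta-1-6\delta=\sigma-6\delta$. Hence
\begin{equation}\label{low}
\xi(q)\leq\sigma-\delta\qquad(q\in\mathcal Q\setminus\mathcal F).
\end{equation}

Let
\[
S=\sum_{q\in\mathcal F}\big(\xi(q)^2-\sigma^2\big)c_k(q)^2\qquad\text{and}\qquad S_0=\sum_{q\in\mathcal F}c_0(q)^2.
\]

\begin{proposition}\label{analytic}
We have
\[
\mathcal W(f,f)\leq2TS+O\big(TS_0L^{-1}+T^{2\vartheta}L\big).
\]
\end{proposition}

\begin{proof}
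For $T\leq t\leq2T$, Stirling's formula gives
\begin{equation}\label{theta}
\theta'(t)=\frac L2+O(1)\qquad\text{and}\qquad\theta^{(j)}(t)\ll_jT^{1-j}\quad(j\geq2).
\end{equation}
By \cite[Theorem 4.11]{T},
\[
\zeta(s)=\sum_{d\leq T}d^{-s}-\frac{T^{1-s}}{1-s}+O(T^{-\operatorname{Re}s})
\]
uniformly for $\frac14\leq\operatorname{Re}s\leq\frac34$ and $|\operatorname{Im}s|\leq3T$. So $\zeta(s)-\sum_{d\leq T}d^{-s}$ is $O(T^{-1/2})$ within distance $1/L$ of the segment $[\frac12+iT,\frac12+2iT]$. By Cauchy's estimate, its $j$-th derivative is $O_j(T^{-1/2}L^j)$ on that segment. Trivially $A(t),A'(t)\ll T^{\vartheta-\delta}$. It follows that
\begin{equation}\label{expansion}
f=\sum_{q\in\mathcal Q}f_q+\rho,\qquad\text{with}\qquad\int_{-\infty}^{\infty}\big(|\rho(t)|^2+|\rho'(t)|^2\big)dt\ll T^{2\vartheta},
\end{equation}
where
\[
f_q(t)=\Phi\Big(\frac tT\Big)\Big(\frac2L\Big)^k\sum_{\substack{dm/n=q\\ d\leq T}}\frac{w(m,n)}{\sqrt{dmn}}\Big(\frac mn\Big)^{-it}\big(e^{i\theta(t)}d^{-it}\big)^{(k)}.
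\]
Carrying out the differentiation and using \eqref{theta}, we may write
\[
f_q(t)=i^ke^{i\theta(t)}q^{-it}G_q(t),\qquad\frac2Lf_q'(t)=i^{k+1}e^{i\theta(t)}q^{-it}H_q(t).
\]
Here $G_q$ and $H_q$ are supported in $[T,2T]$, their $j$-th derivatives are $O_j(c_0(q)T^{-j})$, and
\begin{equation}\label{amplitudes}
\begin{split}
G_q(t)&=\Phi(t/T)c_k(q)+O\big(c_0(q)L^{-1}\big),\\
H_q(t)&=\Phi(t/T)\xi(q)c_k(q)+O\big(c_0(q)L^{-1}\big).
\end{split}
\end{equation}

We split $f=g_1+g_2$, where
\[
g_1=\sum_{q\in\mathcal F}f_q\qquad\text{and}\qquad g_2=\sum_{q\in\mathcal Q\setminus\mathcal F}f_q+\rho.
\]
Let $q\in\mathcal F$ and $q'\in\mathcal Q$ be distinct. The factor $e^{i\theta(t)}$ cancels in $f_q\overline{f_{q'}}$ and in $f_q'\overline{f_{q'}'}$. So \eqref{spacing} and repeated integration by parts show that the integrals of both products are $O(c_0(q)c_0(q')T^{-2})$, and all such pairs together contribute $O(1)$. Using \eqref{amplitudes} for the diagonal terms, we obtain
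\begin{equation}\label{g1g1}
\mathcal W(g_1,g_1)=TS+O\big(TS_0L^{-1}+1\big),
\end{equation}
and also $\int(|g_1|^2+L^{-2}|g_1'|^2)\ll TS_0+1$. By \eqref{expansion} and the Cauchy--Schwarz inequality,
\begin{equation}\label{g1g2}
\begin{split}
\mathcal W(g_1,g_2)=\mathcal W(g_1,\rho)+O(1)&\ll T^{\vartheta}(TS_0+1)^{1/2}\\
&\ll TS_0L^{-1}+T^{2\vartheta}L.
\end{split}
\end{equation}

We cannot estimate the mean square of $g_2$, and we avoid it by passing to Fourier transforms. Put $\widehat g(y)=\int g(t)e^{-iyLt/2}dt$. By Plancherel's theorem,
\[
\mathcal W(g_1,g_2)=\frac{L}{4\pi}\int_{-\infty}^{\infty}(y^2-\sigma^2)\widehat g_1(y)\overline{\widehat g_2(y)}dy,
\]
and likewise for any pair of smooth functions of compact support. As $f$ is real, $|\widehat f|$ is even, and so
\begin{equation}\label{plancherel}
\mathcal W(f,f)=\frac{L}{2\pi}\int_0^{\infty}(y^2-\sigma^2)\Big(|\widehat g_1|^2+2\operatorname{Re}\big(\widehat g_1\overline{\widehat g_2}\big)+|\widehat g_2|^2\Big)dy.
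\end{equation}
The phase $\theta(t)-t\log q-yLt/2$ has derivative $(\xi(q)-y)L/2+O(1)$, and its higher derivatives are bounded by \eqref{theta}. Integrating by parts $j$ times gives
\begin{equation}\label{decay}
\widehat f_q(y)\ll_jc_0(q)T\big(T|y-\xi(q)|\big)^{-j}\qquad\text{if}\quad|y-\xi(q)|\geq\delta.
\end{equation}

Since $\xi(q)\geq\delta$ on $\mathcal F$, this shows that $\widehat g_1(y)\ll_jT^{2-j}(1+|y|)^{-j}$ for $y\leq0$. Trivially $\widehat g_2(y)\ll T^2$. We may therefore extend the integral of the first two terms in \eqref{plancherel} to the whole line, and these terms contribute
\[
2\mathcal W(g_1,g_1)+4\operatorname{Re}\mathcal W(g_1,g_2)+O(1).
\]
In the third term, the range $0\leq y\leq\sigma$ makes a non-positive contribution, which we discard. For $y\geq\sigma$, \eqref{low} and \eqref{decay} give $\widehat g_2(y)=\widehat\rho(y)+O_j(T^{2-j}y^{-j})$. By \eqref{expansion} this range contributes $O(T^{2\vartheta})$. The proposition now follows from \eqref{g1g1} and \eqref{g1g2}.
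\end{proof}

\begin{proposition}\label{arithmetic}
Let $\kappa=2r^2+4r+1$. As $T\rightarrow\infty$ we have
\[
S_0\ll L^{\kappa}\qquad\text{and}\qquad S=\big(J(\delta)+o(1)\big)L^{\kappa},
\]
where $J(\delta)$ is independent of $T$ and satisfies
\[
\lim_{\delta\rightarrow0}\delta^{-4}J(\delta)\leq-Ch_k(v,r)
\]
for some $C=C(k,v,r)>0$.
\end{proposition}

\begin{proof}
On expanding $c_k(q)^2$ we meet the equation $dm/n=d'm'/n'=a/b$, where $(a,b)=1$ and both $mn$ and $m'n'$ are squarefree. The conditions $d,d'\leq T$ are automatic when $\xi(a/b)\geq\delta$, since then $d,d'\leq T^{1/2+\delta}$.

As $(m,n)=(m',n')=1$, we have $b=n/(n,d)=n'/(n',d')$. Put $n_1=(m,m')$, $n_2=b$, $n_5=(n,d)$ and $n_6=(n',d')$, and write $m=n_1n_3$, $m'=n_1n_4$. Then $(d/n_5)n_3=(d'/n_6)n_4$ with $(n_3,n_4)=1$. Hence there is a positive integer $n_0$ such that
\begin{gather*}
m=n_1n_3,\qquad m'=n_1n_4,\qquad n=n_2n_5,\qquad n'=n_2n_6,\\
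d=n_0n_4n_5,\qquad d'=n_0n_3n_6,\qquad a=n_0n_1n_3n_4,\qquad b=n_2.
\end{gather*}
This is a bijection between the solutions and the tuples $\mathbf n=(n_0,\ldots,n_6)$ for which $n_1n_2n_3n_5$ and $n_1n_2n_4n_6$ are squarefree and $(n_3,n_4)=(n_0,n_2)=1$. Let
\[
(\kappa_0,\ldots,\kappa_6)=(1,r^2,r^2,r,r,r,r),
\]
so that $\sum_j\kappa_j=\kappa$. Define $\varrho(\mathbf n)=\prod_j\kappa_j^{\omega(n_j)}$ for the above tuples, and $\varrho(\mathbf n)=0$ for all others. Then
\[
\frac{r^{\omega(mn)+\omega(m'n')}}{\sqrt{dd'mm'nn'}}=\frac{\varrho(\mathbf n)}{n_0\cdots n_6}.
\]

The function $\varrho$ is non-negative and multiplicative. Uniformly for $z_j\geq0$, the Euler factor of $\sum\varrho(\mathbf n)\prod_jn_j^{-1-z_j}$ at $p$ is $1+\sum_j\kappa_jp^{-1-z_j}+O(p^{-2})$. Comparing with $\prod_j\zeta(1+z_j)^{\kappa_j}$, we find a constant $C_r>0$ such that
\[
L^{-\kappa}\sum_{\mathbf n}\varrho(\mathbf n)\prod_{j=0}^{6}n_j^{-1-z_j/L}\longrightarrow C_r\prod_{j=0}^{6}z_j^{-\kappa_j}
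\]
for all fixed $z_0,\ldots,z_6>0$. By the continuity theorem for Laplace transforms of positive measures,
\begin{equation}\label{karamata}
L^{-\kappa}\sum_{\mathbf n}\frac{\varrho(\mathbf n)}{n_0\cdots n_6}\Psi\Big(\frac{\log n_0}{L},\ldots,\frac{\log n_6}{L}\Big)\longrightarrow C_r\int_{[0,\infty)^7}\Psi(\mathbf u)\prod_{j=0}^{6}\frac{u_j^{\kappa_j-1}du_j}{\Gamma(\kappa_j)}
\end{equation}
whenever $\Psi$ is bounded, compactly supported and continuous almost everywhere. (Indeed, after multiplying by $e^{-\sum u_j}$ and substituting $x_j=e^{-u_j}$, we have finite measures on $[0,1]^7$ whose moments converge, and which therefore converge weakly.)

Write $\xi=1-2(u_0+u_1+u_3+u_4-u_2)$. The support of $w$ and the definition of $\mathcal F$ restrict $\mathbf u$ to the bounded polytope given by
\begin{gather*}
u_1+u_3,\ u_1+u_4,\ u_2+u_5,\ u_2+u_6\in[\vartheta-3\delta,\vartheta-2\delta],\\
u_0+u_1+u_3+u_4\leq1-\vartheta+\delta,\qquad\xi\geq\delta.
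\end{gather*}
Taking $\Psi$ to be its indicator function gives $S_0\ll L^\kappa$. Taking $\Psi$ to be the indicator function multiplied by
\begin{equation}\label{Psi}
(\xi^2-\sigma^2)\big(1-2(u_0+u_4+u_5)\big)^k\big(1-2(u_0+u_3+u_6)\big)^k
\end{equation}
gives the formula for $S$, with $J(\delta)$ equal to the right side of \eqref{karamata}.

Now let $\delta\rightarrow0$. For fixed $u_0,u_1,u_2$, each of the other four variables lies in an interval of length $\delta$, and the integrand is bounded because $r\geq1$. By dominated convergence, the limit of $\delta^{-4}J(\delta)$ is the integral over $u_0\geq0$ and $0\leq u_1,u_2\leq\vartheta$ obtained by setting
\[
\delta=0,\qquad u_3=u_4=\vartheta-u_1,\qquad u_5=u_6=\vartheta-u_2.
\]
With these values $\xi=2(u_1+u_2-u_0)-\sigma$, and \eqref{Psi} equals $\xi^{2k}(\xi^2-\sigma^2)$. The weight becomes a constant multiple of
\[
(u_1u_2)^{r^2-1}\big((\vartheta-u_1)(\vartheta-u_2)\big)^{2r-2},
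\]
and the conditions on $u_0$ read
\[
\Big(2u_2-\frac{1-\sigma}{2}\Big)_+\leq\xi\leq2u_1+2u_2-\sigma.
\]
We substitute $X=2(v+2)u_1$, $Y=2(v+2)u_2$ and $z=(v+2)\xi$. The weight turns into a constant multiple of the product of two densities \eqref{density}, and the range of $z$ is $(Y-1)_+\leq z\leq X+Y-v$. Since $F'(z)=(\ell+2)z_+^{2k}(v^2-z^2)$, we obtain
\[
\lim_{\delta\rightarrow0}\delta^{-4}J(\delta)=-C\,\E\Big[\big(F(X+Y-v)-F(Y-1)\big)\mathbf 1_{X\geq v-1}\Big]
\]
with $C>0$. If $X<v-1$, then $X+Y-v<Y-1\leq v$, and $F$ is non-decreasing on $(-\infty,v]$. So the last expectation is at least $h_k(v,r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
By Proposition \ref{arithmetic} we can fix $\delta$ so that $J(\delta)<0$. As $\vartheta<1/2$, Proposition \ref{analytic} then gives
\[
\mathcal W(f,f)\leq\big(2J(\delta)+o(1)\big)TL^\kappa.
\]
Thus \eqref{required} holds and $\Lambda^{(k)}\geq1+2/v$. Since $h_k(v,r)$ is continuous in $v$, the same is true with a slightly smaller $v$, and the inequality is strict.
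\end{proof}

\subsection{Numerical evaluations}

From now on we write $U=X+Y-v$. The moments of $U$ and of $Y-1$ are finite sums, given by the binomial theorem and
\begin{equation}\label{moments}
\E X^n=\E Y^n=\prod_{j=0}^{n-1}\gamma_j,\qquad\text{where}\quad\gamma_j=(v+1)\frac{\alpha+j}{\alpha+\beta+j}.
\end{equation}
Table 2 lists our parameters and the moments that we need. These moments are rational numbers, shown rounded to four decimal places.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$k$ & $v$ & $r$ & $D$ & $\E U^{\ell}$ & $\E U^{\ell+2}$ & $\E(Y-1)^{\ell}$ & $\E(Y-1)^{\ell+2}$\\
\hline\hline
$1$ & $1.68$ & $5/2$ & $4.704$ & $5.4253$ & $23.5313$ & $0.5294$ & $0.6068$\\
$2$ & $2.22$ & $3$ & $6.89976$ & $49.8935$ & $322.0512$ & $3.4864$ & $8.1933$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Parameters and moments for $k=1,2$.}
\end{table}

Let $P(x)=x^\ell(D-x^2)$. As $\ell$ is odd and $U\geq-v>-\sqrt D$, we have
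\[
F(U)\geq P(U)\qquad\text{and}\qquad F(Y-1)\leq P(Y-1)+D(1-Y)_+^\ell.
\]
In both rows of the table $1\leq\beta\leq\ell+1$, so that
\[
D\,\E(1-Y)_+^\ell\leq\frac{D\,B(\alpha,\ell+1)}{(v+1)^{\alpha}B(\alpha,\beta)}\leq\frac{D}{(v+1)^\alpha}<0.02.
\]
Hence $h_k(v,r)>\E P(U)-\E P(Y-1)-0.02$, and Table 2 gives
\begin{align*}
h_1(1.68,5/2)&>1.98-1.89-0.02>0,\\
h_2(2.22,3)&>22.1-15.9-0.02>0.
\end{align*}
Since $1+2/1.68>2.19$ and $1+2/2.22>1.9$, Theorem \ref{thm1} follows from Proposition \ref{criterion}.

\section{Proof of Theorem \ref{thm2}}

By Theorem \ref{thm1} we may suppose that $k\geq2$. We choose
\[
v=\sqrt{2k+2}\geq\sqrt6\qquad\text{and}\qquad r=v+\tfrac12.
\]
Then $1+2/v=1+\sqrt{2/(k+1)}$, and
\[
\ell=v^2-1,\qquad\alpha=\big(v+\tfrac12\big)^2,\qquad\beta=2v,\qquad D=v^2+2+\frac{2}{v^2-1}.
\]
Let $M=\E U_+^\ell$, which is positive. We shall prove that
\begin{equation}\label{twobounds}
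\E F(U)\geq\frac{2.5}{v}M\qquad\text{and}\qquad\E F(Y-1)\leq\frac{2.45}{v}M.
\end{equation}
These bounds give $h_k(v,r)>0$, and hence the theorem, by Proposition \ref{criterion}.

\subsection{The lower bound}

For any $g\in C^1[0,v+1]$, integration by parts against \eqref{density} gives
\[
\E\big[\big((\alpha+\beta)X-\alpha(v+1)\big)g(X)\big]=\E\big[X(v+1-X)g'(X)\big].
\]
We apply this to $U_+^{\ell+1}$, first as a function of $X$ and then as a function of $Y$, and add the results. Since $X^2+Y^2\geq\frac12(X+Y)^2$, we have
\[
X(v+1-X)+Y(v+1-Y)\leq\tfrac12(U+v)(v+2-U).
\]
Therefore
\[
\E\big[\big((\alpha+\beta)(U+v)-2\alpha(v+1)\big)U_+^{\ell+1}\big]\leq\frac{v^2}{2}\E\big[(U+v)(v+2-U)U_+^\ell\big].
\]
This says that $\E[R(U)U_+^\ell]\leq0$, where
\[
R(x)=\Big(\frac32v^2+3v+\frac14\Big)x^2-\Big(v^3+2v^2+\frac94v+\frac12\Big)x-\frac12v^3(v+2).
\]
Define $\tau>0$ by $\E U_+^{\ell+2}=\tau^2M$. The Cauchy--Schwarz inequality gives $\E U_+^{\ell+1}\leq\tau M$, and so $R(\tau)\leq0$. On the other hand $R(0)<0$ and
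\[
R\Big(v+\frac{1}{v+3/2}\Big)=\frac{(v-2)(v+1)(2v+1)}{(2v+3)^2}>0.
\]
Hence $\tau<v+1/(v+3/2)$, and
\begin{align*}
\frac{\E F(U)}{M}=D-\tau^2&\geq\frac{2}{v^2}+\frac{3}{v+3/2}-\frac{1}{(v+3/2)^2}\\
&=\frac{5}{2v}+\frac{v^3-4v^2+\frac34v+9}{2v^2(v+3/2)^2}.
\end{align*}
The last numerator is positive, because $v^3-4v^2\geq-256/27>-10$ and $\frac34v+9>10$. This proves the first bound in \eqref{twobounds}.

\subsection{The upper bound}

As $X$ and $Y$ are independent and $F(y-1)=0$ for $y\leq1$, it suffices to show that
\begin{equation}\label{pointwise}
F(y-1)\leq\frac{2.45}{v}\,\E(X+y-v)_+^\ell\qquad(1<y\leq v+1).
\end{equation}

We first bound the expectation from below. In the notation of \eqref{moments} let $\gamma=\gamma_{\ell-1}$. Then $\gamma\geq v$, since $\alpha+\ell-1=2v^2+v-\frac74\geq\beta v$. If the law of $X$ is weighted by $X^\ell/\E X^\ell$, then $1/X$ has mean $1/\gamma$. Jensen's inequality for the convex function $t\mapsto(1+(y-v)t)_+^\ell$ therefore gives
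\[
\E(X+y-v)_+^\ell\geq\Big(1+\frac{y-v}{\gamma}\Big)^\ell\,\E X^\ell\geq\frac{y^\ell\,\E X^\ell}{\gamma^\ell}.
\]
The sequence $\log\gamma_j$ is concave, so $\E X^\ell\geq(\gamma_0\gamma)^{\ell/2}$. Moreover
\[
\frac{\gamma}{\gamma_0}=1+\frac{2v(v^2-2)}{(v+\frac12)^2(2v^2+3v-\frac74)}\leq1+\frac{2(v^2-2)}{v^2(2v+5)}.
\]
For $v\geq\sqrt6$ it follows that
\[
\frac\ell2\log\frac{\gamma}{\gamma_0}\leq\frac{(v^2-1)(v^2-2)}{v^2(2v+5)}\leq\frac{v^2-8/3}{2v+5}\leq\frac v2-\frac78,
\]
and hence
\begin{equation}\label{lowerE}
\E(X+y-v)_+^\ell\geq y^\ell\exp\Big(-\frac v2+\frac78\Big).
\end{equation}

Next put $z=y-1\in(0,v]$. The weighted arithmetic--geometric mean inequality gives $(z+1)/(v+1)\geq(z/v)^{v/(v+1)}$. As $\ell=(v+1)(v-1)$, we get
\[
\frac{F(y-1)}{y^\ell}=(D-z^2)\Big(\frac{z}{z+1}\Big)^\ell\leq\Big(\frac{v}{v+1}\Big)^\ell(D-z^2)\Big(\frac zv\Big)^{v-1}.
\]
The right side is largest when $z^2=D(v-1)/(v+1)=v^2(v^2+1)/(v+1)^2$. At that point $D-z^2=2D/(v+1)\leq2v$, because $D\leq v^2+2.4\leq v^2+v$. Thus
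\[
\frac{F(y-1)}{y^\ell}\leq2v\Big(\frac{v}{v+1}\Big)^\ell\Big(\frac{v^2+1}{(v+1)^2}\Big)^{(v-1)/2}.
\]
The inequality $\log(a/b)\geq2(a-b)/(a+b)$, valid for $a\geq b>0$, gives
\[
\ell\log\frac{v+1}{v}\geq v-\frac12-\frac{3}{4v+2}\geq v-0.755
\]
and
\[
\frac{v-1}{2}\log\frac{(v+1)^2}{v^2+1}\geq\frac{v(v-1)}{v^2+v+1}=:\varphi(v).
\]
Together with \eqref{lowerE}, these estimates show that
\[
\frac{vF(y-1)}{\E(X+y-v)_+^\ell}\leq2v^2\exp\Big(-\frac v2-0.12-\varphi(v)\Big).
\]
The function $\varphi$ increases for $v\geq1$, with $\varphi(\sqrt6)>0.375$ and $\varphi(3)>0.46$. The function $v^2e^{-v/2}$ increases up to its maximum at $v=4$. So the right side is at most $18e^{-1.995}<2.45$ for $\sqrt6\leq v\leq3$, and at most $32e^{-2.58}<2.45$ for $v\geq3$. This proves \eqref{pointwise} and completes the proof of Theorem \ref{thm2}.

\end{document}
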